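\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks
\begin{document}

\begin{center}\Large
Embedding theorems for Lipschitz and Weyl--Nikol'skii classes\\
with arbitrary transforming sequences
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Simonov and Tikhonov characterized four embeddings between generalized Lipschitz, Weyl and Weyl--Nikol'skii classes. They assumed that the transforming sequence is monotone, that its growth is tied to the orders of the two moduli of smoothness and, in $L_1$ and $C$, that it satisfies convexity conditions. We remove all these assumptions: the criteria below hold for every complex sequence, all orders and majorants, and every pair of metrics $1\le p,q\le\infty$. They are stated in terms of kernels $K_k$ built explicitly from the sequence and the majorant. In $C$, a Lipschitz class lies in a Weyl class if and only if $\sum_k\int|K_k|<\infty$. In $L_1$ the criterion is different, namely $\sum_k\int\min(|K_k|,|K_k|^2)<\infty$. For regular sequences we deduce numerical criteria with no relation between the orders.
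\end{abstract}

\section{Introduction}

{\sf History of the question.} How smooth must a periodic function be if its Fourier series, multiplied termwise by a sequence $m$, is to represent a function with prescribed properties? Three classical answers are typical (the notation is explained below).
\begin{align*}
&{\rm (A)}& T_m(\textnormal{Lip}\,\alpha)\subset \textnormal{Lip}\,\alpha
&\iff \sum_{\nu\ne0}\frac{m_\nu}{i\nu}e^{i\nu x}\in H^1_2[\delta] &&(0<\alpha<1),\\
&{\rm (B)}& \widetilde f\in C\ \text{ for all } f\in H^\infty_1[\omega]
&\iff \sum_{\nu\ge1}\nu^{-1}\omega(1/\nu)<\infty,\\
&{\rm (C)}& H^p_1[\omega]\subset L_q
&\iff \sum_{\nu\ge1}\nu^{q/p-2}\omega^q(1/\nu)<\infty &&(1\le p<q<\infty).
\end{align*}

{\it Criterion} (A) is due to A.~Zygmund (1959, \cite{Z59}); see also T.~Mizuhara (1972, \cite{Mi}). Here the sequence is arbitrary, but the majorant is a power. J.~Lippus studied multipliers preserving a class defined by the first modulus of continuity. He treated slowly decreasing majorants (1991, \cite{L91}) and gave a sufficient condition for arbitrary ones (1994, \cite{L94}).

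{\it Criterion} (B) goes back to Zygmund, N.K.~Bary and S.B.~Stechkin (see \cite{BS}). Here the majorant is arbitrary, but the sequence is fixed. B.V.~Simonov and S.Yu.~Tikhonov \cite[Theorem 1]{ST} extended results of this kind to $(\lambda,\beta)$-derivatives. They characterized the four embeddings (\ref{e1})--(\ref{e4}) below for $p=q$, assuming that
\begin{equation}\label{old}
\lambda_\nu \text{ is non-decreasing},\qquad \nu^{-\rho}\lambda_\nu \text{ is non-increasing},\qquad \gamma\ge\alpha+\rho .
\end{equation}
For $p=1,\infty$ they also imposed convexity conditions, and in (\ref{e2}), (\ref{e4}) they required $\gamma>\alpha+\rho$ unless $\beta-\rho$ is an even integer. Later A.~Jumabayeva \cite{Ju} extended estimates for transformed series to general monotone sequences.

{\it Criterion} (C) belongs to P.L.~Ul'yanov (1968, \cite{U68}). Its development includes M.L.~Gol'dman's criteria for general majorants \cite{Go}, the sharp inequalities of Yu.~Kolomoitsev and Tikhonov for homogeneous symbols \cite{KT}, and the embeddings of logarithmic Lipschitz spaces in \cite{DHT}.

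\smallskip\noindent
{\sf Transformed Fourier series and function classes.} Functions are $2\pi$-periodic and complex-valued. Integrals, norms and convolutions refer to the normalized Lebesgue measure. As in \cite{ST}, $L_\infty$ means $C$. Let $X_p$ be the dual of $L_{p'}$, $1/p+1/p'=1$. Thus $X_1$ consists of the finite measures, $X_\infty$ of the essentially bounded functions, and $X_p=L_p$ otherwise. If a trigonometric series is not the Fourier series of a function from the relevant space, its norm, its modulus of smoothness and the integrals involving it are understood to be $+\infty$.

For a complex sequence $m=\{m_\nu\}_{\nu\ne0}$ put
$$T_mf\sim\sum_{\nu\ne0}m_\nu\widehat f(\nu)e^{i\nu x}.$$
The $(\lambda,\beta)$-derivative corresponds to
\begin{equation}\label{lb}
m_\nu=\lambda_{|\nu|}\,e^{\frac{i\pi\beta}{2}\sign\nu},
\end{equation}
and the Weyl derivative $f^{(s)}$ to $(i\nu)^s:=|\nu|^se^{\frac{i\pi s}{2}\sign\nu}$. For $\gamma>0$ let
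$$\omega_\gamma(f,\delta)_p=\sup_{|h|\le\delta}\Bigl\|\sum_{\nu\ge0}(-1)^\nu\binom{\gamma}{\nu}f(\cdot+(\gamma-\nu)h)\Bigr\|_p .$$
We write $\omega\in\Phi_\gamma$ if $\omega$ is positive and non-decreasing on $(0,\pi]$, $\omega(+0)=0$, and $\delta^{-\gamma}\omega(\delta)$ is non-increasing. The Lipschitz, Weyl and Weyl--Nikol'skii classes are
\begin{gather*}
H^p_\gamma[\omega]=\{f\in L_p:\ \omega_\gamma(f,\delta)_p=O[\omega(\delta)]\},\\
W^m_q=\{f\in L_1:\ T_mf\in L_q\},\qquad
W^m_qH_\alpha[\varphi]=\{f\in L_1:\ T_mf\in H^q_\alpha[\varphi]\}.
\end{gather*}
Constants belong to all these classes, so we consider only their elements with mean value zero. Then $H=H^p_\gamma[\omega]$ is a Banach space with the norm
$$\|f\|_H=\sup_{j\ge0}\omega_\gamma(f,2^{-j})_p/\omega(2^{-j}).$$
The notation $A\ll B$ stands for $A\le CB$, and $A\asymp B$ for $A\ll B\ll A$.

\smallskip\noindent
{\sf The problem setting and the structure of the paper.} Our aim is to let the sequence and the majorants be arbitrary at the same time. We cut the spectrum into blocks adapted to the majorant. This device is due to K.I.~Oskolkov \cite{Os} and is well known in embedding and interpolation theory \cite{Go,Ja,BK}. The question is then how the contributions of the blocks add up. For $q=\infty$ duality gives the answer, in the spirit of \cite{Z59,L91,L94}. For $q\le2$ we translate the blocks independently and use an inequality of Rosenthal--Johnson--Schechtman type \cite{Ro,JS}. (Independent sums appear in a different multiplier problem in \cite{Rz}.) To our knowledge, the resulting criterion in $L_1$ is new even for power majorants.

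The main theorem is stated in Section 2. Its sufficiency part is proved in Section 3 and its necessity part in Section 4. Section 5 turns it into numerical criteria, first for $1<p\le q<\infty$ and then for $p=q=1,\infty$. Section 6 compares the results with \cite{ST} and describes their limits.

\section{Embedding theorems for arbitrary transforming sequences}

Let $v(\xi)=\min\{1,(2-|\xi|)_+\}$. For integers $j,\nu$ put $v_j(\nu)=v(2^{-j}\nu)$ and $\psi_j=v_j-v_{j-1}$, and let $v_\infty=1$. For $j\ge0$ the function $\psi_j$ is non-negative, vanishes outside $2^{j-1}<|\nu|<2^{j+1}$, and $\psi_j(2^j)=1$. Moreover, $\sum_{j\ge0}\psi_j(\nu)=1$ for $\nu\ne0$.

Fix $H=H^p_\gamma[\omega]$ and write $w_j=\omega(2^{-j})$. Then $w_j\downarrow0$ and $2^{j\gamma}w_j$ is non-decreasing. Put $j_0=0$, and let $j_{k+1}$ be the least $j>j_k$ for which
\begin{equation}\label{osk}
w_j\le\tfrac12w_{j_k}\qquad\text{and}\qquad 2^{j\gamma}w_j\ge2\cdot2^{j_k\gamma}w_{j_k}.
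\end{equation}
If there is no such $j$, put $j_{k+1}=\infty$ and stop. This happens only when $\omega(\delta)\asymp\delta^\gamma$.

We call the block $J_k=\{j:\ j_k\le j<j_{k+1}\}$ {\it flat} if the first inequality in (\ref{osk}) fails for all $j\in J_k$, and {\it steep} otherwise. Flat blocks are finite. By monotonicity, the second inequality fails everywhere on a steep block. Let $\gamma_k=0$ for flat blocks and $\gamma_k=\gamma$ for steep ones, and define
\begin{equation}\label{ker}
\chi_k=\sum_{j\in J_k}\psi_j,\qquad
\sigma_k(\nu)=w_{j_k}\,(i\nu2^{-j_k})^{-\gamma_k},\qquad
K_k(x)\sim\sum_{\nu\ne0}m_\nu\sigma_k(\nu)\chi_k(\nu)e^{i\nu x}.
\end{equation}
Note that $|\sigma_k(\nu)|\asymp\omega(1/|\nu|)$ on the support of $\chi_k$. If $J_k$ is finite, $K_k$ is a trigonometric polynomial.

With $\Psi_q(y)=\min(y^q,y^2)$, put
$$
N(m;H)=\begin{cases}
\displaystyle\inf\Bigl\{t>0:\ \sum_k\sup_g\int\Psi_q\Bigl(\frac{|K_k*g|}{t}\Bigr)\le1\Bigr\},&1\le q\le2,\\[3mm]
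\displaystyle\sup_u\Bigl(\sum_k\sup_g\int|K_k*g|^2u\Bigr)^{1/2},&2<q<\infty,\\[3mm]
\displaystyle\sum_k\|K_k\|_{p'},&q=\infty.
\end{cases}
$$
Here $g$ runs over the unit ball of $X_p$, and $u\ge0$ over the unit ball of $L_{q/(q-2)}$. Finally, for $\alpha>0$ and $n=0,1,\dots$ let
\begin{equation}\label{Nn}
N_{\alpha,n}(m;H)=N\bigl((i\nu2^{-n})^\alpha v_n\,m;H\bigr)+N\bigl((1-v_n)\,m;H\bigr).
\end{equation}

\begin{thr}\label{main}
Let $1\le p,q\le\infty$, $\alpha,\gamma>0$, $\omega\in\Phi_\gamma$, $\varphi\in\Phi_\alpha$, and let $m$ be any complex sequence.

\smallskip\noindent
{\bf I.} We have
\begin{align}
H^p_\gamma[\omega]\subset W^m_q&\iff N(m;H^p_\gamma[\omega])<\infty,\label{e1}\\
H^p_\gamma[\omega]\subset W^m_qH_\alpha[\varphi]&\iff N_{\alpha,n}(m;H^p_\gamma[\omega])=O[\varphi(2^{-n})].\label{e2}
\end{align}
If no $m_\nu$ vanishes, then also
\begin{align}
W^m_p\subset H^q_\gamma[\omega]&\iff N_{\gamma,n}(\{i\nu/m_\nu\};H^p_1[\delta])=O[\omega(2^{-n})],\label{e3}\\
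W^m_pH_\alpha[\varphi]\subset H^q_\gamma[\omega]&\iff N_{\gamma,n}(\{1/m_\nu\};H^p_\alpha[\varphi])=O[\omega(2^{-n})].\label{e4}
\end{align}
{\bf II.} For $H=H^p_\gamma[\omega]$, with constants depending only on $p,q,\alpha,\gamma$,
\begin{align}
\sup_{\|f\|_H\le1}\|T_mf\|_q&\asymp N(m;H),\label{n1}\\
\sup_{\|f\|_H\le1}\omega_\alpha(T_mf,2^{-n})_q&\asymp N_{\alpha,n}(m;H).\label{n2}
\end{align}
{\bf III.} The supremum over $g$ can be evaluated in the following cases:
\begin{align}
N(m;H)&\asymp\inf\Bigl\{t>0:\ \sum_k\int\Psi_q(|K_k|/t)\le1\Bigr\}&&(p=1,\ q\le2),\label{s1}\\
N(m;H)&=\Bigl(\sum_k\sup_\nu|\widehat K_k(\nu)|^2\Bigr)^{1/2}&&(q\le2\le p).\label{s2}
\end{align}
\end{thr}

We shall often use the inequality $\Psi_q(cy)\le\max(c,c^2)\Psi_q(y)$. It shows, in particular, that for every sequence $m$
\begin{align}
H^\infty_\gamma[\omega]\subset W^m_\infty&\iff\sum_k\int|K_k|<\infty,\label{cC}\\
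H^1_\gamma[\omega]\subset W^m_1&\iff\sum_k\int\min\bigl(|K_k|,|K_k|^2\bigr)<\infty.\label{cL}
\end{align}

\section{Proof of sufficiency in Theorem 1}

Let $V_j$ and $P_j$ be the multiplier operators with symbols $v_j$ and $\psi_j$. For $j\ge0$, $V_jf$ is the de la Vall\'ee-Poussin mean of order $2^j$. For $j<0$ it is the mean value of $f$. In both cases the kernel of $V_j$ has $L_1$-norm at most $3$.

\begin{lemma}\label{real}
\textnormal{(Realization of the modulus of smoothness, \cite[Lemma 3.1]{ST}.)} For $f\in L_p$, $1\le p\le\infty$, $\gamma>0$ and $j\ge0$,
$$\omega_\gamma(f,2^{-j})_p\asymp\|f-V_jf\|_p+2^{-j\gamma}\|(V_jf)^{(\gamma)}\|_p .$$
\end{lemma}

The next lemma is the standard Carlson--Beurling estimate.

\begin{lemma}\label{cb}
For $K\in L_1$ and $0<\delta\le1$,
\begin{equation}\label{tail}
\int_{\delta\le|x|\le\pi}|K|\ll\delta^{-1/2}\Bigl(\sum_\nu|\widehat K(\nu+1)-\widehat K(\nu)|^2\Bigr)^{1/2}.
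\end{equation}
If $K$ is a polynomial of order at most $4M$, $M\ge1$, with $|\widehat K(\nu)|\le A$ and $|\widehat K(\nu+1)-\widehat K(\nu)|\le A/M$ for all $\nu$, then $\|K\|_1\ll A$.
\end{lemma}
{\em Proof of Lemma \ref{cb}.} Inequality (\ref{tail}) follows from the Cauchy--Schwarz inequality and Parseval's identity for $(1-e^{ix})K(x)$. For the second claim take $\delta=1/M$ and use $|K|\ll AM$ on $|x|\le\delta$. \hfill$\square$

\smallskip
In particular, $\|\sum_\nu(i\nu)^s\psi_j(\nu)e^{i\nu x}\|_1\ll2^{js}$ for each real $s$. Summing over $j$, we get for every set $J$ of non-negative integers
\begin{equation}\label{bern}
\Bigl\|\sum_{j\in J}\sum_\nu(i\nu)^{s}\psi_j(\nu)e^{i\nu x}\Bigr\|_1\ll\sup_{j\in J}2^{js},\qquad s=\pm\gamma .
\end{equation}
Together with Lemma \ref{real} this gives
\begin{equation}\label{triv}
\omega_\gamma(f,2^{-j})_p\ll\min\bigl(\|f\|_p,\ 2^{-j\gamma}\|f^{(\gamma)}\|_{X_p}\bigr),\qquad \|f\|_p\ll w_0\|f\|_H .
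\end{equation}

We now prove the form of the block decomposition that we need (compare \cite{Go,Ja,BK}). Let $A_k\sim\sum_{\nu\ne0}\sigma_k(\nu)\chi_k(\nu)e^{i\nu x}$. By (\ref{bern}), $A_k\in L_1$.

\begin{lemma}\label{dec}
\textnormal{(a)} Let $l_k\in J_k$, and let $f_k\in L_p$ have mean value zero and satisfy $\|f_k\|_p\ll w_{l_k}$ and $\|f_k^{(\gamma)}\|_{X_p}\ll2^{l_k\gamma}w_{l_k}$. Then $\sum f_k$ converges in $L_p$ and $\|\sum f_k\|_H\ll1$.

\textnormal{(b)} If $\|g_k\|_{X_p}\le1$ for all $k$, then $\|\sum A_k*g_k\|_H\ll1$.

\textnormal{(c)} If $\|f\|_H\le1$, then $f=\sum A_k*g_k$ for some $g_k$ with $\|g_k\|_{X_p}\ll1$.
\end{lemma}
{\em Proof of Lemma \ref{dec}.} (a) The series converges since $w_{l_k}\le2^{-k}w_0$. Let $j\in J_{k_0}$. By (\ref{triv}),
$$\omega_\gamma(f_k,2^{-j})_p\ll u_k:=w_{l_k}\min(1,2^{(l_k-j)\gamma}).$$
Monotonicity gives $u_{k_0}\le w_j$, and (\ref{osk}) gives
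$$u_k\le w_{j_k}\le2^{k_0+1-k}w_j\quad(k>k_0),\qquad
u_k\le2^{(j_{k+1}-j)\gamma}w_{j_{k+1}}\le2^{k+1-k_0}w_j\quad(k<k_0).$$
Hence $\sum u_k\le5w_j$.

(b) Put $f_k=A_k*g_k$. The operator with symbol $\chi_k=v_{j_{k+1}-1}-v_{j_k-1}$ has norm at most $6$ on $X_p$. If $J_k$ is flat, take $l_k=j_{k+1}-1$. Then $\|f_k\|_p\le6w_{j_k}\le12w_{l_k}$, and (\ref{bern}) gives $\|f_k^{(\gamma)}\|_p\ll2^{l_k\gamma}w_{l_k}$. If $J_k$ is steep, take $l_k=j_k$. Then $\|f_k^{(\gamma)}\|_{X_p}\le6\cdot2^{l_k\gamma}w_{l_k}$, and (\ref{bern}) gives $\|f_k\|_p\ll w_{l_k}$. So (a) applies.

(c) For a flat block put $g_k=w_{j_k}^{-1}(f-V_{j_k-2}f)$. Its norm is bounded by Lemma \ref{real}, or by (\ref{triv}) if $j_k<2$. For a steep block, Lemma \ref{real} shows that the functions
$$2^{-j_k\gamma}w_{j_k}^{-1}(V_{j+1}f)^{(\gamma)},\qquad j\in J_k,$$
are uniformly bounded in $L_p$. Let $g_k$ be the last of them if $J_k$ is finite, and their weak-$*$ limit in $X_p$ otherwise. In all cases $A_k*g_k$ has the Fourier coefficients $\chi_k(\nu)\widehat f(\nu)$. It remains to recall that $\sum_k\chi_k(\nu)=1$ for $\nu\ne0$. \hfill$\square$

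\begin{lemma}\label{sum}
Let the spectrum of $F_k\in L_q$ lie in the support of $\chi_k$.

\textnormal{(a)} If $1\le q\le2$, then $\|\sum F_k\|_q\le6(\sum\|F_k\|_q^q)^{1/q}$. Also, $\sum\int\Psi_q(|F_k|)\le1$ implies $\|\sum F_k\|_q\le8$.

\textnormal{(b)} If $2<q<\infty$, then $\|\sum F_k\|_q\ll\|(\sum|F_k|^2)^{1/2}\|_q$.

In each case the series converges in $L_q$ when the bound is finite.
\end{lemma}
{\em Proof of Lemma \ref{sum}.} (a) Let $Q_k$ have the symbol $\widetilde\chi_k=v_{j_{k+1}}-v_{j_k-2}$. Then $Q_kF_k=F_k$, $0\le\widetilde\chi_k\le1$ and $\sum_k\widetilde\chi_k\le3$. So the map $\{G_k\}\mapsto\sum Q_kG_k$ has norm at most $6$ from $\ell_1(L_1)$ to $L_1$, and at most $\sqrt3$ from $\ell_2(L_2)$ to $L_2$. By the Riesz--Thorin theorem its norm from $\ell_q(L_q)$ to $L_q$ is at most $6$. This is the first claim.

For the second, write $F_k=F_k'+F_k''$, where $F_k'=F_k\mathbf 1_{\{|F_k|>1\}}$. By assumption, $\sum\|F_k'\|_q^q+\sum\|F_k''\|_2^2\le1$. Therefore
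$$\Bigl\|\sum F_k\Bigr\|_q\le\Bigl\|\sum Q_kF_k'\Bigr\|_q+\Bigl\|\sum Q_kF_k''\Bigr\|_2\le6+\sqrt3 .$$

(b) For $k$ of a fixed parity, the sets $\{2^{j_k-1}<|\nu|\le2^{j_{k+1}}\}$ are disjoint unions of dyadic intervals. For finite sums over such $k$, the Marcinkiewicz multiplier theorem \cite[Ch.~XV]{Zy} gives $\|\sum F_k\|_q\ll\|\sum\pm F_k\|_q$ for every choice of signs. Now average over the signs and use Khintchine's inequality.

Convergence follows by applying the same estimates to segments of the series. \hfill$\square$

\begin{center}{\bf Sufficiency in (\ref{e1})--(\ref{e4}).}\end{center}

Let $B(m)$ be the left-hand side of (\ref{n1}). By Lemma \ref{dec}(b),(c),
\begin{equation}\label{B}
B(m)\asymp\sup\Bigl\{\Bigl\|\sum_kK_k*g_k\Bigr\|_q:\ \|g_k\|_{X_p}\le1\text{ for all }k\Bigr\},
\end{equation}
where the sum is formed coefficientwise. Suppose that $N=N(m;H)<\infty$, and put $F_k=K_k*g_k$.

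If $q=\infty$, the $F_k$ are continuous and $\sum\|F_k\|_\infty\le N$. If $q\le2$, apply Lemma \ref{sum}(a) to $F_k/t$ with any $t>N$. If $2<q<\infty$, duality gives $\|\sum|F_k|^2\|_{q/2}\le N^2$, and Lemma \ref{sum}(b) applies. In all cases
\begin{equation}\label{up}
B(m)\ll N(m;H),
\end{equation}
which proves sufficiency in (\ref{e1}).

Next, Lemma \ref{real} gives
\begin{equation}\label{Bn}
\sup_{\|f\|_H\le1}\omega_\alpha(T_mf,2^{-n})_q\asymp B\bigl((i\nu2^{-n})^\alpha v_nm\bigr)+B\bigl((1-v_n)m\bigr).
\end{equation}
Both sides are infinite if $T_mf\notin L_q$ for some $f\in H$. Together with (\ref{up}), this yields the upper bound in (\ref{n2}) and sufficiency in (\ref{e2}).

If $f\in W^m_pH_\alpha[\varphi]$, then $f=T_{1/m}G$ with $G=T_mf\in H^p_\alpha[\varphi]$. If $f\in W^m_p$, then $f=T_{i\nu/m}G$, where $G\in H^p_1[\delta]$ is a primitive of $T_mf$. Hence sufficiency in (\ref{e4}) and (\ref{e3}) follows from sufficiency in (\ref{e2}).

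\section{Proof of necessity in Theorem 1}

In Steps 1--3 we assume that $B=B(m)<\infty$ and prove that $N(m;H)\ll B$. We may suppose $B>0$. By (\ref{B}), for every finite family $\{g_k\}$ in the unit ball of $X_p$, the functions $F_k=K_k*g_k$ belong to $L_q$ and
\begin{equation}\label{test}
\Bigl\|\sum_k\varepsilon_kF_k(\cdot+x_k)\Bigr\|_q\ll B
\end{equation}
for all signs $\varepsilon_k$ and all shifts $x_k$.

\smallskip
{\sf Step 1: $1\le q\le2$.} Let $\varepsilon_k$ and $x_k$ be independent and uniformly distributed on $\{-1,1\}$ and on the circle, respectively. Averaging the $q$-th power of (\ref{test}) gives $\mathbb E|\sum\varepsilon_kF_k(x_k)|^q\ll B^q$. Put
$$s=q/2\le1,\qquad t=C_0B,\qquad Y_k=|F_k(x_k)|^2/t^2,\qquad S=\sum Y_k .$$
By Khintchine's inequality we can fix $C_0=C_0(p,q,\gamma)$ so that $\mathbb ES^s\le1/2$. Then the event $\{S-Y_k\le1\}$ has probability at least $1/2$, and it is independent of $Y_k$. On this event $Y_kS^{s-1}\ge Y_k(1+Y_k)^{s-1}$, where both sides are read as $0$ if $Y_k=0$. Consequently,
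$$\frac12\ge\mathbb ES^s=\sum_k\mathbb E\,Y_kS^{s-1}\ge\frac12\sum_k\mathbb E\,Y_k(1+Y_k)^{s-1}\ge\frac14\sum_k\mathbb E\min(Y_k,Y_k^s).$$
This says that $\sum_k\int\Psi_q(|K_k*g_k|/t)\le2$. The number $t$ does not depend on the family. So we may take the supremum over each $g_k$ separately and then let the finite set of indices grow. We obtain $N(m;H)\le2t$.

\smallskip
{\sf Step 2: $2<q<\infty$.} Take $x_k=0$ in (\ref{test}) and average over the signs. Khintchine's inequality gives $\|\sum|F_k|^2\|_{q/2}\ll B^2$. Hence $\sum_k\int|K_k*g_k|^2u\ll B^2$ for every admissible $u$, and we take suprema as in Step 1.

\smallskip
{\sf Step 3: $q=\infty$.} Each $K_k$ maps $X_p$ boundedly into $C$. This implies $K_k\in L_{p'}$, which needs an argument only if $J_k$ is infinite. For $p=1$, take the Dirac measure as $g$. For $1<p<\infty$, apply the Riesz representation theorem to $g\mapsto K_k*g(0)$. For $p=\infty$, use the classical fact that a multiplier taking all bounded functions to continuous ones is the sequence of Fourier coefficients of an integrable function \cite[Ch.~IV, \S11]{Zy}.

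Since $X_p$ is the dual of $L_{p'}$, we can choose $g_k$ with $K_k*g_k(0)=\|K_k\|_{p'}$. Evaluating the sum in (\ref{test}) at $0$, with $\varepsilon_k=1$ and $x_k=0$, we get $\sum\|K_k\|_{p'}\ll B$.

\smallskip
{\sf Step 4: part II and necessity in (\ref{e1}), (\ref{e2}).} Steps 1--3 and (\ref{up}) prove (\ref{n1}), and then (\ref{Bn}) proves (\ref{n2}). Suppose that the embedding in (\ref{e1}) or (\ref{e2}) holds. Fourier coefficients are continuous functionals on all the spaces involved, so $T_m$ has a closed graph. It is therefore bounded from $H$ to $L_q$ or to $H^q_\alpha[\varphi]$, respectively. Now apply (\ref{n1}) or (\ref{n2}).

\smallskip
{\sf Step 5: necessity in (\ref{e3}), (\ref{e4}).} Let $Z=H^q_\gamma[\omega]$. Let $Y=L_p$ for (\ref{e3}) and $Y=H^p_\alpha[\varphi]$ for (\ref{e4}). We assume only that, for some $1\le r\le q$, every $f\in L_r$ with $T_mf\in Y$ belongs to $Z$.

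These functions form a Banach space with the norm $\|f\|_r+\|T_mf\|_Y$. By the closed graph theorem, $\|f\|_Z\le C_1(\|f\|_r+\|T_mf\|_Y)$. Since no $m_\nu$ vanishes, Lemma \ref{real} gives
$$\|f\|_r\le\|f-V_nf\|_q+\|V_nf\|_r\le C_2\,\omega(2^{-n})\|f\|_Z+C(n)\|T_mf\|_Y .$$
Choosing $n$ with $C_1C_2\,\omega(2^{-n})\le1/2$, we find that $\|f\|_Z\le C_3\|T_mf\|_Y$. In particular, this holds for all polynomials with mean value zero.

For (\ref{e4}) take $G\in H^p_\alpha[\varphi]$ and $m^*=\{1/m_\nu\}$. For (\ref{e3}) take $G\in H^p_1[\delta]$ and $m^*=\{i\nu/m_\nu\}$. Put $f_j=T_{m^*}V_jG$. Then $T_mf_j$ equals $V_jG$ or $(V_jG)'$, respectively, and is bounded in $Y$. Hence $f_j$ is bounded in $Z$. For $j,j'>n$ we have $V_nf_j=V_nf_{j'}$, so $\|f_j-f_{j'}\|_q=O[\omega(2^{-n})]$. Thus $f_j$ converges in $L_q$. Its limit is $T_{m^*}G$ and belongs to $Z$. The required condition now follows from (\ref{e2}), applied to $m^*$.

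\smallskip
{\sf Step 6: part III.} Let $\Psi^*(y)=y^2$ for $y\le1$ and $\Psi^*(y)=1+\frac2q(y^q-1)$ for $y\ge1$. This function is convex and increasing, and $\Psi_q\le\Psi^*\le2\Psi_q$. For a measure $g$ of norm at most $1$, Jensen's inequality therefore gives
\begin{equation}\label{jen}
\int\Psi_q(|K*g|)\le2\int\Psi_q(|K|).
\end{equation}
Since the Dirac measure is admissible, (\ref{s1}) follows.

Let $q\le2\le p$. The inequality ``$\le$'' in (\ref{s2}) follows from $\Psi_q(y)\le y^2$ and Parseval's identity. Conversely, if $t>N(m;H)$, the choice $g=e^{i\nu x}$ gives $\sum_k\sup_\nu\Psi_q(|\widehat K_k(\nu)|/t)\le1$. All arguments of $\Psi_q$ here are then at most $1$, where $\Psi_q(y)=y^2$. This proves (\ref{s2}) and completes the proof of Theorem \ref{main}. \hfill$\square$

\section{Corollaries. Numerical criteria}

In this section $m$ has the form (\ref{lb}) with $\lambda_\nu\ge0$ and $\beta\in\mathbb R$, and $H=H^p_\gamma[\omega]$. Constants may also depend on $\beta$ and on the constants in the hypotheses on $\lambda$. Put $\triangle\lambda_\nu=\lambda_\nu-\lambda_{\nu+1}$, $d=1/p-1/q$, and
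$$I_k=\{\nu:\ 2^{j_k}\le\nu<2^{j_{k+1}}\},\qquad a_\nu=\nu^d\lambda_\nu\,\omega(1/\nu),\qquad a_{\nu,n}=a_\nu\min(1,2^{-n}\nu)^\alpha .$$

\begin{center}{\bf 1. The case of ${\bf 1<p\le q<\infty}$.}\end{center}

We write $\lambda\in GM$ if, for some $C$ and $c\ge2$,
\begin{equation}\label{gm}
\lambda_M+\sum_{\nu=M}^{2M}|\triangle\lambda_\nu|\le\frac CM\sum_{M/c\le\nu\le cM}\lambda_\nu,\qquad M=1,2,\dots
\end{equation}
This is a wide form of general monotonicity, also called mean value bounded variation \cite{Ti,ZZY}. Every monotone sequence satisfies it with $c=3$, whatever its rate of growth or decay.

\begin{thr}\label{th2}
Let $1<p\le q<\infty$, $\alpha,\gamma>0$, $\omega\in\Phi_\gamma$ and $\lambda\in GM$. Put $\theta=\min(2,p)$ if $p=q$, and $\theta=q$ if $p<q$. Then
$$N(m;H)\asymp\Bigl(\sum_k\sup_{\nu\in I_k}a_\nu^\theta\Bigr)^{1/\theta},\qquad
N_{\alpha,n}(m;H)\asymp\Bigl(\sum_k\sup_{\nu\in I_k}a_{\nu,n}^\theta\Bigr)^{1/\theta}.$$
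\end{thr}
{\em Proof of Theorem \ref{th2}.} Let $\kappa_n(\nu)=\min(1,2^{-n}|\nu|)^\alpha$. Lemma \ref{real} and the Marcinkiewicz theorem give $\omega_\alpha(F,2^{-n})_q\asymp\|T_{\kappa_n}F\|_q$. The sequences $\kappa_n\lambda$ satisfy (\ref{gm}) uniformly in $n$. By Theorem \ref{main}, II, it is thus enough to show that $B(m)\asymp(\sum b_k^\theta)^{1/\theta}$, where $b_k=\sup_{I_k}a_\nu$.

We use two known inequalities for $F$ with mean value zero and $1<s<\infty$:
\begin{align}
\|F\|_s^s&\ll\sum_j\bigl(2^{j(1/r-1/s)}\|P_jF\|_r\bigr)^s&&(1\le r<s),\label{u1}\\
\sum_j\bigl(2^{j(1/r-1/s)}\|P_jF\|_r\bigr)^s&\ll\|F\|_s^s&&(s<r\le\infty).\label{u2}
\end{align}
The first is Ul'yanov's embedding $B^{1/r-1/s}_{r,s}\subset L_s$ \cite{U70}, and the second is its dual. They are also known as the Jawerth--Franke embeddings; see \cite{DHT}.

{\sf Upper bound.} Let $F_k=K_k*g_k$ with $\|g_k\|_p\le1$, and let $G_k=T_{|\nu|^d}F_k$. By (\ref{gm}), the supremum of $|\nu|^d|\widehat K_k(\nu)|$ and the variation of $|\nu|^d\widehat K_k(\nu)$ over each dyadic interval are $\ll b_k^*$. Here $b_k^*=\sum_{|k'-k|\le c_1}b_{k'}$, and $c_1$ depends only on $c$. The Marcinkiewicz theorem gives $\|G_k\|_p\ll b_k^*$.

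If $p=q$, then $F_k=G_k$, and the bound follows from (\ref{B}) and Lemma \ref{sum}, with Minkowski's inequality when $p>2$. If $p<q$, fix $r\in(p,q)$. For each $j$ at most three of the functions $P_jF_k$ are non-zero, and $\|P_jF_k\|_r\ll2^{-jd}\|P_jG_k\|_r$ by Lemma \ref{cb}. Using (\ref{u1}), the inclusion $\ell_p\subset\ell_q$ and (\ref{u2}), we obtain
$$\Bigl\|\sum F_k\Bigr\|_q^q\ll\sum_k\sum_j\bigl(2^{j(1/r-1/p)}\|P_jG_k\|_r\bigr)^q\ll\sum_k\|G_k\|_p^q\ll\sum_kb_k^q .$$

{\sf Lower bound.} If $p=q>2$, choose $\nu_k\in I_k$ for finitely many $k$ and put $f=\sum\omega(1/\nu_k)e^{i\nu_kx}$. By Lemma \ref{dec}(a), $\|f\|_H\ll1$. Also $\|T_mf\|_q^2\ge\|T_mf\|_2^2=\sum a_{\nu_k}^2$, as required.

In the remaining cases $\theta=q$. Put $\bar a_j=2^{j(d-1)}w_j\sum_{\nu>0}\lambda_\nu\psi_j^2(\nu)$. Since $\sum_j\psi_j^2(\nu)\ge1/2$ for $\nu>0$, condition (\ref{gm}) gives $a_\nu\ll\sum_{|j-\log_2\nu|\le c_1}\bar a_j$. Hence $\sum b_k^q\ll\sum_k\sup_{j\in J_k}\bar a_j^q$. Choose $l_k\in J_k$ for finitely many $k$ and put
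$$f(x)=\sum_kw_{l_k}2^{-l_k/p'}\sum_{\nu>0}\psi_{l_k}(\nu)e^{i\nu x}.$$
The inner sum has $L_1$-norm $\ll1$ and uniform norm $\ll2^{l_k}$, so its $L_p$-norm is $\ll2^{l_k/p'}$. By (\ref{bern}) and Lemma \ref{dec}(a), $\|f\|_H\ll1$. All Fourier coefficients of $e^{-i\pi\beta/2}T_mf$ are non-negative, so $|P_{l_k}T_mf(0)|\ge2^{l_k/q}\bar a_{l_k}$. Now (\ref{u2}) with $r=\infty$ gives $\sum\bar a_{l_k}^q\ll B(m)^q$. \hfill$\square$

\smallskip
If $1/\lambda\in GM$, Theorem \ref{th2} also evaluates the conditions in (\ref{e3}) and (\ref{e4}). For instance, the class $H^p_1[\delta]$ has only one block, and (\ref{e3}) becomes $\nu^d/\lambda_\nu=O[\omega(1/\nu)]$.

\begin{center}{\bf 2. The case of ${\bf p=q=1,\infty}$.}\end{center}

Now $d=0$. We assume that $\lambda_\nu>0$ and
\begin{equation}\label{M}
|\ln\lambda_{\nu+1}-\ln\lambda_\nu|\le C/\nu .
\end{equation}
This follows from (\ref{old}), but does not require monotonicity. We call a real number $s$ {\it regular} if either $\beta+s\notin2\mathbb Z$, or the sequence $\mu_\nu=\nu^s\lambda_\nu$ satisfies
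\begin{equation}\label{Q}
\min\Bigl\{\sum_{\nu=M}^{M'}\nu|\triangle^2\mu_\nu|,\ \sum_{\nu=M}^{M'}\frac{\mu_\nu}{\nu}\Bigr\}\le C\max_{M\le\nu\le M'}\mu_\nu\qquad(1\le M\le M').
\end{equation}
If $\mu$ is eventually convex or concave, the first sum obeys this bound, by Abel's transformation and (\ref{M}). The second sum does so if $\nu^{-\varepsilon}\mu_\nu$ is non-decreasing or $\nu^{\varepsilon}\mu_\nu$ is non-increasing for some $\varepsilon>0$.

\begin{thr}\label{th3}
Let $p=q\in\{1,\infty\}$, $\alpha,\gamma>0$, $\omega\in\Phi_\gamma$, and let (\ref{M}) hold. The condition $a_\nu\to0$ is necessary for the embeddings in (\ref{e1}) and (\ref{e2}). Suppose that it is satisfied.

\smallskip\noindent
{\bf I.} If the numbers $-\gamma_k$ are regular, then
$$N(m;H)\asymp\sum_k\Bigl(\sup_{\nu\in I_k}a_\nu+\Bigl|\sin\frac{\pi(\beta-\gamma_k)}2\Bigr|\sum_{\nu\in I_k}\frac{a_\nu}\nu\Bigr).$$
{\bf II.} If the numbers $-\gamma_k$ and $\alpha-\gamma_k$ are regular, then
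\begin{align*}
N_{\alpha,n}(m;H)\asymp\sum_k\Bigl(\sup_{\nu\in I_k}a_{\nu,n}
&+\Bigl|\sin\frac{\pi(\beta+\alpha-\gamma_k)}2\Bigr|\sum_{\nu\in I_k,\ \nu<2^{n+1}}\frac{a_{\nu,n}}\nu\\
&+\Bigl|\sin\frac{\pi(\beta-\gamma_k)}2\Bigr|\sum_{\nu\in I_k,\ \nu\ge2^{n+1}}\frac{a_{\nu,n}}\nu\Bigr).
\end{align*}
\end{thr}

In particular, nothing beyond (\ref{M}) is assumed about $\lambda$ unless one of $\beta$, $\beta-\gamma$, $\beta+\alpha$, $\beta+\alpha-\gamma$ is an even integer.

\smallskip\noindent
{\em Proof of Theorem \ref{th3}.} {\sf Step 1: one block.} Let $s$ be regular, $\mu_\nu=\nu^s\lambda_\nu$, and $J=\{l,\dots,l'\}$. Put $D_J=\sum_{j\in J}\sum_\nu(i\nu)^sm_\nu\psi_j(\nu)e^{i\nu x}$. We claim that
\begin{equation}\label{D}
\|D_J\|_1\asymp\sup_{j\in J}\mu_{2^j}+\Bigl|\sin\frac{\pi(\beta+s)}2\Bigr|\sum_{j\in J}\mu_{2^j}.
\end{equation}
By (\ref{M}), $\mu_\nu\asymp\mu_{2^j}$ on the support of $\psi_j$. For the lower bound, use $|\widehat D_J(2^j)|=\mu_{2^j}$ for $j\in J$, and integrate $D_J$ against the bounded function $\sum_{\nu\ge1}\nu^{-1}\sin\nu x$.

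Lemma \ref{cb} gives $\|D_J\|_1\ll\sum_{j\in J}\mu_{2^j}$. This is the upper bound if $\beta+s\notin2\mathbb Z$. Otherwise apply (\ref{Q}) with $M=\lceil2^{l-1}\rceil$ and $M'=2^{l'+1}$. If the minimum is given by the second sum, the same estimate suffices. If it is given by the first, extend $\mu$ from $[M,M']$ to a sequence $\{\widetilde\mu_\nu\}_{\nu\ge0}$ which is constant for $\nu\le M$ and for $\nu\ge M'$. By (\ref{M}) and (\ref{Q}),
$$\sum_{\nu\ge0}(\nu+1)|\triangle^2\widetilde\mu_\nu|\ll\sup_{j\in J}\mu_{2^j}.$$
Two Abel transformations give
$$\sum_\nu(\widetilde\mu_{|\nu|}-\mu_{M'})e^{i\nu x}=\sum_{\nu\ge0}(\nu+1)\triangle^2\widetilde\mu_\nu\,\mathcal F_\nu(x),$$
where $\mathcal F_\nu$ is the Fej\'er kernel, $\|\mathcal F_\nu\|_1=1$. So the numbers $\widetilde\mu_{|\nu|}$ are the Fourier coefficients of a measure of norm $\ll\sup_J\mu_{2^j}$. Applying $V_{l'}-V_{l-1}$ to this measure gives $\pm D_J$, and (\ref{D}) follows.

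If $\mu_\nu\to0$, then (\ref{D}) also holds for $J=\{l,l+1,\dots\}$. Indeed, the polynomials $D_{\{l,\dots,l'\}}=V_{l'}D_J$ converge to $D_J$ in $L_1$ as soon as either side of (\ref{D}) is finite.

\smallskip
{\sf Step 2: $p=\infty$.} Here $N(m;H)=\sum\|K_k\|_1$. If this sum is finite, then $a_\nu\to0$, because $|\widehat K_k(2^j)|\asymp a_{2^j}$ for $j\in J_k$. (On an infinite block we use the Riemann--Lebesgue lemma.) Part I is (\ref{D}) with $s=-\gamma_k$ and $J=J_k$.

The kernels of the two sequences in (\ref{Nn}) contain the cut-offs $\chi_kv_n$ and $\chi_k(1-v_n)$. Replace them by $\sum_{j\in J_k,\,j\le n}\psi_j$ and $\sum_{j\in J_k,\,j>n}\psi_j$. Then (\ref{D}), with $s=\alpha-\gamma_k$ and $s=-\gamma_k$, gives the expression in part II. The replacement affects only the terms with $j=n$ and $j=n+1$. By Lemma \ref{cb}, it changes the sum of the norms by $O(a_{2^n})$. Both sides of the relation in part II are $\gg a_{2^n}$, as one sees from the frequency $\nu=2^n$. So part II follows.

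\smallskip
{\sf Step 3: $p=1$.} We show that $N$ and $N_{\alpha,n}$ have the same order as for $p=\infty$. The upper bounds follow from (\ref{s1}), since $\Psi_1(y)\le y$.

For the lower bounds, let $K_k$ be the kernels of $m$, or of one of the two sequences in (\ref{Nn}). Put $A=\sup_\nu a_\nu$ or $A=\sup_\nu a_{\nu,n}$, respectively. Testing (\ref{n1}) and (\ref{n2}) on $\omega(1/\nu)e^{i\nu x}$ shows that $A\ll N$ or $A\ll N_{\alpha,n}$, respectively. By (\ref{M}),
$$|\widehat K_k(\nu+1)-\widehat K_k(\nu)|\ll A/(1+|\nu|),$$
and $\widehat K_k(\nu)=0$ for $|\nu|\le2^{k-1}$. So (\ref{tail}) with $\delta=2^{-k/2}$ gives $\int_{\delta\le|x|\le\pi}|K_k|\ll A2^{-k/4}$. On $|x|\le\delta$ we use $|K_k|\le t+t\Psi_1(|K_k|/t)$. Summing over $k$, we get $\sum\|K_k\|_1\ll t+A$ for every $t$ admissible in (\ref{s1}). This is the required bound. \hfill$\square$

\smallskip\noindent
{\bf Example.} Let $p=q$, $\lambda_\nu=\nu^\gamma\ln^{-a}(\nu+1)$, and $\omega(\delta)=\delta^\gamma\ln^b(c/\delta)$, where $b>0$ and $c$ is large. Condition (\ref{old}) fails for every $\alpha>0$. For large $k$ the blocks are steep and $j_{k+1}/j_k\to2^{1/b}$, while $a_{2^j}\asymp j^{b-a}$. If $1<p<\infty$ or $\beta-\gamma\in2\mathbb Z$, Theorems \ref{th2} and \ref{th3} show that $H^p_\gamma[\omega]\subset W^m_p$ if and only if $a>b$. In the remaining cases the criterion is $a>b+1$.

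\section{Remarks}

1. In \cite{ST} the functions are real, and elements of $W^{\lambda,\beta}_p$ are required to lie in $L_p$ rather than $L_1$. For $p=q$ neither convention affects the criteria. The operator with symbol (\ref{lb}) acts separately on real and imaginary parts. In (\ref{e1}) and (\ref{e2}) the condition $f\in L_p$ holds automatically, and for (\ref{e3}) and (\ref{e4}) one takes $r=p$ in Step 5 of Section 4.

\smallskip\noindent
2. Theorems \ref{th2} and \ref{th3} already apply in every case of \cite[Theorem 1]{ST}. For $1<p<\infty$ this is so because $\lambda$ and $1/\lambda$ are monotone there. For $p=1,\infty$, (\ref{old}) implies (\ref{M}). It also implies (\ref{Q}) for $\nu^\alpha\lambda_\nu$, $\nu^{-\gamma}\lambda_\nu$ and their reciprocals. The other sequences that occur are $\lambda_\nu$, $\nu^{\alpha-\gamma}\lambda_\nu$ and their reciprocals, and these are assumed convex or concave in the corresponding parts of that theorem.

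\smallskip\noindent
3. For general sequences the criteria (\ref{cC}) and (\ref{cL}) differ, although $L_1$ and $C$ have the same multipliers. Take $\gamma=2$ and $\omega(\delta)=\delta$, so that $J_k=\{k\}$. For $k=3,6,9,\dots$ choose $c_k>0$ and integers $1\le M_k\le2^{k-2}$, and put
$$G_k(x)=c_ke^{i2^kx}\mathcal F_{M_k}(x),\qquad m_\nu=\sum_k2^k\widehat G_k(\nu).$$
Then $K_j=2^{k-j}P_jG_k$ for $|j-k|\le1$, and $G_k=\sum_{|j-k|\le1}2^{j-k}K_j$. By (\ref{jen}) and the convexity of $\Psi^*$, the kernels may be replaced by the $G_k$ in both criteria. We have $\|G_k\|_1=c_k$, $\|G_k\|_2^2\asymp c_k^2M_k$, and $|G_k(x)|\gg c_kM_k$ for $|x|\le1/M_k$. Therefore
$$H^\infty_2[\delta]\subset W^m_\infty\iff\sum c_k<\infty,\qquad
H^1_2[\delta]\subset W^m_1\iff\sum\min(c_k,\,c_k^2M_k)<\infty .$$
So in $L_1$ the size of the norms $\|K_k\|_1$ alone does not decide the embedding.

\smallskip\noindent
4. The quantity $N(m;H)$ is expressed directly through the kernels when $q=\infty$, when $p=1$ and $q\le2$, and when $q\le2\le p$. This includes $p=q=1,2,\infty$. For the other pairs and a general $m$, it still contains a supremum over $g$ for each block, and a weight if $q>2$. We do not evaluate these outside Theorem \ref{th2}. A general evaluation would solve the multiplier problem: for $1<p=q<\infty$ and $\omega(\delta)=\delta^\gamma$, the embedding (\ref{e1}) says exactly that $(i\nu)^{-\gamma}m_\nu$ is a multiplier of $L_p$.

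\begin{thebibliography}{99}\small

\bibitem{BS} N.K. Bary, S.B. Stechkin, Best approximations and differential properties of two conjugate functions, Trudy Moskov. Mat. Obshch. 5 (1956), 483--522.

\bibitem{BK} Yu.A. Brudnyi, N.Ya. Krugljak, Interpolation Functors and Interpolation Spaces I, North-Holland, 1991.

\bibitem{DHT} \'O. Dom\'inguez, D.D. Haroske, S. Tikhonov, Embeddings and characterizations of Lipschitz spaces, arXiv:1911.08369.

\bibitem{Go} M.L. Gol'dman, A criterion of imbedding for different metrics for isotropic Besov spaces with general moduli of continuity, Trudy Mat. Inst. Steklov. 201 (1992), 186--218.

\bibitem{Ja} S. Janson, Minimal and maximal methods of interpolation, J. Funct. Anal. 44 (1981), 50--73.

\bibitem{JS} W.B. Johnson, G. Schechtman, Sums of independent random variables in rearrangement invariant function spaces, Ann. Probab. 17 (1989), 789--808.

\bibitem{Ju} A. Jumabayeva, Liouville--Weyl derivatives, best approximations, and moduli of smoothness, PhD thesis, Universitat Aut\`onoma de Barcelona, 2018.

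\bibitem{KT} Yu. Kolomoitsev, S. Tikhonov, Hardy--Littlewood and Ulyanov inequalities, Mem. Amer. Math. Soc. 271 (2021); arXiv:1711.08163.

\bibitem{L91} J. Lippus, On multipliers preserving the classes of functions with a given majorant of the modulus of continuity, J. Approx. Theory 66 (1991), 190--197.

\bibitem{L94} J. Lippus, Fourier multipliers of generalized Lipschitz classes of functions, Proc. Estonian Acad. Sci. Phys. Math. 43 (1994), 160--165.

\bibitem{Mi} T. Mizuhara, On Fourier multipliers of Lipschitz classes, T\^ohoku Math. J. 24 (1972), 263--268.

\bibitem{Os} K.I. Oskolkov, Approximation properties of summable functions on sets of full measure, Mat. Sb. 103 (1977), 563--589.

\bibitem{Ro} H.P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, Israel J. Math. 8 (1970), 273--303.

\bibitem{Rz} M. Rzeszut, New examples of Fourier multipliers on $H^1(\mathbb D^2)$ revisited, arXiv:2509.07641.

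\bibitem{ST} B.V. Simonov, S.Yu. Tikhonov, Embedding theorems in constructive approximation, Sb. Math. 199 (2008), 1367--1407; arXiv:math/0506381. Numbering follows the arXiv version.

\bibitem{Ti} S. Tikhonov, Best approximation and moduli of smoothness: computation and equivalence theorems, J. Approx. Theory 153 (2008), 19--39.

\bibitem{U68} P.L. Ul'yanov, The imbedding of certain function classes $H_p^\omega$, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968), 649--686.

\bibitem{U70} P.L. Ul'yanov, Imbedding theorems and relations between best approximations (moduli of continuity) in different metrics, Mat. Sb. 81 (1970), 104--131.

\bibitem{ZZY} S.P. Zhou, P. Zhou, D.S. Yu, Ultimate generalization to monotonicity for uniform convergence of trigonometric series, Sci. China Math. 53 (2010), 1853--1862.

\bibitem{Z59} A. Zygmund, On the preservation of classes of functions, J. Math. Mech. 8 (1959), 889--895.

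\bibitem{Zy} A. Zygmund, Trigonometric Series, 2nd ed., Vols. I, II, Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
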